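\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\DeclareMathOperator{\Symb}{\overline{Sym}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ba}{{\bs a}}
\newcommand{\bb}{{\bs b}}
\newcommand{\bc}{{\bs c}}
\newcommand{\bd}{{\bs d}}
\newcommand{\bt}{{\bs t}}
\newcommand{\bu}{{\bs u}}
\newcommand{\bw}{{\bs w}}
\newcommand{\bz}{{\bs z}}
\newcommand{\ket}[1]{|#1\rangle}

\title{A Short Proof of the Kosmakov--Tarasov Formulae\\
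for Nested Bethe Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a short, self-contained proof of the formulae of Kosmakov and
Tarasov for off-shell nested Bethe vectors in evaluation modules over the
Yangian $Y(\gl_4)$. The symmetrizations in these formulae arise from partial
fraction expansions, and by symmetry each expansion is determined by a single
residue.
\end{abstract}

\section{Introduction}

In this paper, we reprove the main theorem of Kosmakov and Tarasov
\cite[Theorem~5.7]{KT1} by an elementary argument. The theorem concerns
vector-valued weight functions, or off-shell nested Bethe vectors. These
rational functions produce eigenvectors of transfer matrices \cite{KR} and
integral solutions of the quantized Knizhnik--Zamolodchikov equations
\cite{TV1}.

For an evaluation module, one wants the coordinates of the weight function in a
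Poincar\'e--Birkhoff--Witt basis. Tarasov and Varchenko \cite{TV2} found them
for the bases obtained by repeatedly removing an end node of the Dynkin diagram.
Removing the middle node for $\gl_4$ leads instead to the vectors
\[
e_{32}^{m_{32}}e_{31}^{m_{31}}e_{42}^{m_{42}}e_{41}^{m_{41}}
e_{21}^{m_{21}}e_{43}^{m_{43}}v .
\]
Kosmakov and Tarasov wrote each coordinate in this basis as the symmetrization
of one explicit product, and showed that the result is independent of the
choices made in writing the product. They treated $\gl_n$ by the same method in
\cite{KT2}. Related recurrence relations were later derived by Liashyk, Pakuliak
and Ragoucy \cite{LPR} from action formulae obtained by the projection method.

The proof in \cite{KT1} has three steps. First, the weight function is split
into a bilinear expression in two weight functions for $\gl_2$. Second, these
two functions are computed from a coproduct formula, whose proof occupies
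\cite[Appendix~A]{KT1}. Third, the resulting sum over pairs of subsets is
converted into a symmetrization. This takes the seven lemmas of
\cite[Section~7]{KT1}. They involve an algebra built on two copies of the
symmetric group, an orthogonality relation of the kind known for Yang--Baxter
bases \cite{LLT}, and inductions on the length of a permutation.

We keep the first step and replace each of the other two by the computation of
one residue. The main new point is in the third step. The generators $e_{31}$,
$e_{32}$, $e_{41}$, $e_{42}$ commute, so they may be replaced by the entries of
a numerical matrix $X$. The coordinates we want are then partial derivatives
with respect to these entries. A first derivative is the sum of the residues of
a matrix element of a twisted transfer matrix, and each residue is a bilinear
expression of the original kind with one variable fewer. Iteration gives the
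symmetrization. The choices in the theorem correspond to the order of
differentiation, which explains why they do not matter.

The tools are classical. Recovering all terms of a sum from one of them by
symmetry is standard in the algebraic Bethe ansatz \cite{TF}. Studying a
partition function through its dependence on one inhomogeneity goes back to
Korepin \cite{Kor}; see Motegi \cite{Mot} for wave functions. Our second step is
a variant of these arguments. The sum rule for the residues of a twisted
transfer matrix appears, for a diagonal twist, in Zabrodin and Zotov
\cite[Section~2]{ZZ}. For exchange relations of weight functions, see \cite{RTV}
and \cite[Lemma~7.5]{KT1}. None of these results is assumed below. We use only
the Yang--Baxter equation and the defining relations of the Yangian and of
$\gl_4$.

\section{Notations}

The standard basis vectors $\ket{\ba}$ of $(\CC^4)^{\otimes k}$ are labeled by
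sequences $\ba\in\{1,2,3,4\}^k$. Constant sequences are written as $\bs1^k$,
$\bs2^k$, and so on. Upper indices label components of vectors and rows of
matrices, and lower indices label columns. Superscripts in parentheses indicate
the tensor factors in which an operator acts. For any sequence
$\bt=(t_1,\dots,t_n)$ and $\sigma\in S_n$, put
\[
\bt^\sigma=(t_{\sigma(1)},\dots,t_{\sigma(n)}),\qquad
\check\bt=(t_n,\dots,t_1),\qquad
\bt_{\hat\imath}=(t_1,\dots,t_{i-1},t_{i+1},\dots,t_n).
\]

Let $E_{ab}$ be the matrix units, $P=\sum_{a,b}E_{ab}\otimes E_{ba}$ the flip,
and $R(y)=1+P/y$. We have the Yang--Baxter equation
\begin{equation}\label{YB}
R^{(12)}(y-y')R^{(13)}(y)R^{(23)}(y')=R^{(23)}(y')R^{(13)}(y)R^{(12)}(y-y').
\end{equation}
The Yangian $Y(\gl_4)$ is generated by the coefficients of a $4\times4$ matrix
series $T(y)=1+O(y^{-1})$ subject to
\begin{equation}\label{RTT}
R^{(12)}(y-y')T^{(1)}(y)T^{(2)}(y')=T^{(2)}(y')T^{(1)}(y)R^{(12)}(y-y').
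\end{equation}
Let $V$ be a module over $\gl_4$, whose generators obey
$[e_{ab},e_{cd}]=\delta_{bc}e_{ad}-\delta_{ad}e_{cb}$. In the evaluation module
$V(x)$, the matrix $T(y)$ acts on $V$ as $L(y)/(y-x)$, where
\[
L^a_b(y)=(y-x)\delta_{ab}+e_{ba}.
\]
Thus $L(y)$ solves \eqref{RTT}. So does the matrix $\widetilde L(y)$ with entries
$\widetilde L^a_b(y)=L^b_a(-y)$, since $-\widetilde L$ is obtained from $L$ by
the change $x\mapsto-x$ and the automorphism $e_{ab}\mapsto-e_{ba}$.
Throughout, $v\in V$ is a singular vector of weight
$(\Lambda^1,\dots,\Lambda^4)$, that is, $e_{aa}v=\Lambda^av$ and $e_{ab}v=0$ for
$a<b$.

Define the weighted symmetrization by
\[
\Symb_{\bt}g(\bt)=\sum_{\sigma\in S_n}g(\bt^\sigma)Q(\bt^\sigma),\qquad
Q(\bt)=\prod_{i<j}f(t_j,t_i),\qquad f(y,y')=\frac{y-y'+1}{y-y'}.
\]
Collecting the terms with a given $\sigma(1)$, or with a given $\sigma(n)$, we get
\begin{align}
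\Symb_{\bt}g(\bt)&=\sum_{i=1}^n\Bigl(\prod_{j\ne i}f(t_j,t_i)\Bigr)
\Symb_{\bt_{\hat\imath}}g(t_i,\bt_{\hat\imath})\label{first}\\
&=\sum_{i=1}^n\Bigl(\prod_{j\ne i}f(t_i,t_j)\Bigr)
\Symb_{\bt_{\hat\imath}}g(\bt_{\hat\imath},t_i).\label{last}
\end{align}

We will use partial fractions in the following form. Let $F(y;\bt)$ be a rational
function, possibly vector-valued, that is symmetric in $\bt$. Suppose that in $y$
it has at most simple poles at $t_1,\dots,t_n$ and is regular elsewhere,
including at infinity. If its residue at $y=t_i$ equals
$\rho(t_i;\bt_{\hat\imath})$ for one $i$, then by symmetry the same holds for
every $i$, and
\begin{equation}\label{PF}
F(y;\bt)=F(\infty;\bt)+\sum_{i=1}^n\frac{\rho(t_i;\bt_{\hat\imath})}{y-t_i}.
\end{equation}
For instance, take $F=\prod_jf(y,t_j)$. The coefficient of $y^{-1}$ at infinity
gives $\sum_i\prod_{j\ne i}f(t_i,t_j)=n$. By \eqref{last} and induction,
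\begin{equation}\label{fact}
\Symb_{\bt}1=n!.
\end{equation}

\section{Rational weight functions}

We recall the definition used in \cite{KT1}. Take nonnegative integers
$\bs\xi=(\xi_1,\xi_2,\xi_3)$ and variables $\bt=(\bt^1,\bt^2,\bt^3)$, where
$\bt^a=(t^a_1,\dots,t^a_{\xi_a})$. To save indices, we also write
\[
(\xi_1,\xi_2,\xi_3)=(m,k,l),\qquad(\bt^1,\bt^2,\bt^3)=(\bu,\bz,\bw),\qquad
D=\prod_{a=1}^3\prod_{i=1}^{\xi_a}(t^a_i-x).
\]
Divide the factors of $(\CC^4)^{\otimes(m+k+l)}$ into three consecutive groups of
sizes $m$, $k$, $l$, and let $[a,i]$ denote the $i$-th factor of the $a$-th
group. Put
\[
\TT_a=\prod_{1\le i\le\xi_a}^{\rightarrow}T^{([a,i])}(t^a_i),\qquad
\RR_{ab}=\prod_{1\le i\le\xi_a}^{\rightarrow}\
\prod_{1\le j\le\xi_b}^{\leftarrow}R^{([a,i],[b,j])}(t^a_i-t^b_j),
\]
where the index of a product increases in the direction of the arrow. The weight
function is the vector $\BB_{\bs\xi}(\bt)v$, where
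\[
\BB_{\bs\xi}(\bt)=\bigl(\TT_1\TT_2\TT_3\,\RR_{32}\RR_{31}\RR_{21}\bigr)
^{\bs1^m,\bs2^k,\bs3^l}_{\bs2^m,\bs3^k,\bs4^l}.
\]
Let $\LL_a$ be defined as $\TT_a$ with $L$ in place of $T$. In $V(x)$, replacing
every $\TT_a$ by $\LL_a$ multiplies the weight function by $D$.

\section{Splitting property of the weight functions}

Adjoin to $(\CC^4)^{\otimes k}$ a factor $\CC^4$ with number $0$, and set
\[
N(y;\bz)=R^{(0k)}(y-z_k)\cdots R^{(01)}(y-z_1).
\]
We view $N$ as a $4\times4$ matrix whose entries act on $(\CC^4)^{\otimes k}$.
For $M=L$ or $M=\widetilde L$, put $M(y;\bz)=M(y)N(y;\bz)$. By \eqref{YB}, this
is a product of solutions of \eqref{RTT} whose entries act in different spaces,
so it solves \eqref{RTT}. The entry of that relation in row $(a,a)$ and column
$(b,b)$ gives
\begin{equation}\label{comm}
M^a_b(y;\bz)M^a_b(y';\bz)=M^a_b(y';\bz)M^a_b(y;\bz).
\end{equation}
Introduce two functions with values in $(\CC^4)^{\otimes k}\otimes\End V$:
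\begin{equation}\label{PhiPsi}
\Phi(\bz)=\widetilde L^2_1(-u_1;\bz)\cdots\widetilde L^2_1(-u_m;\bz)\ket{\bs2^k},
\qquad
\Psi(\bz)=L^3_4(w_1;\bz)\cdots L^3_4(w_l;\bz)\ket{\bs3^k}.
\end{equation}
Their components $\Phi^{\ba}$, $\Psi^{\bb}$ are operators on $V$. The next
statement and the idea of its proof come from \cite[Section~4]{KT1}.

\begin{Proposition}\label{split}
In the module $V(x)$,
\begin{equation}\label{splitf}
D\,\BB_{\bs\xi}(\bt)v=\sum_{\ba\in\{1,2\}^k}\ \sum_{\bb\in\{3,4\}^k}
e_{b_1a_1}\cdots e_{b_ka_k}\,\Phi^{\ba}(-\bz)\Psi^{\bb}(\bz)v.
\end{equation}
\end{Proposition}

\begin{proof}
Move the factors of $\RR_{21}$ to the left one by one, using \eqref{YB} and
\eqref{RTT}:
\[
\LL_1\LL_2\LL_3\,\RR_{32}\RR_{31}\RR_{21}
=\LL_1\LL_2\RR_{21}\,\LL_3\RR_{31}\RR_{32}
=\RR_{21}\LL_2\LL_1\,\LL_3\RR_{31}\RR_{32}.
\]
We claim that $\RR_{31}$ can now be dropped. It acts on a combination of vectors
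$\ket{\bs2^m,\bb,\bd}$ with all $b_i,d_i\in\{3,4\}$. Expand $\RR_{31}$ into
products of flips. In a nonempty product, let $i$ be the largest index such that
the factor $[3,i]$ is involved. The flips involving $[3,i]$ act first. The first
of them replaces $d_i$ by $2$, and the others exchange two indices equal to $2$.
So we obtain a sequence $\bd\in\{2,3,4\}^l$ that contains a $2$. For such a
sequence, $L^3_{d_1}(w_1)\cdots L^3_{d_l}(w_l)v=0$, because the span of the
vectors $e_{43}^sv$, $s\ge0$, is preserved by $L^3_3$ and $L^3_4$ and killed by
$L^3_2=e_{23}$. This proves the claim.

Since $\RR_{21}$ has scalar entries, we are left with
\[
D\,\BB_{\bs\xi}(\bt)v=\sum_{\ba,\bb}(\LL_2)^{\ba}_{\bb}\,
(\RR_{21}\LL_1)^{\bs1^m,\bs2^k}_{\bs2^m,\ba}\,
(\LL_3\RR_{32})^{\bb,\bs3^l}_{\bs3^k,\bs4^l}\,v.
\]
Flips only permute indices, so the sum is restricted to $\ba\in\{1,2\}^k$ and
$\bb\in\{3,4\}^k$. The first factor is then $e_{b_1a_1}\cdots e_{b_ka_k}$.
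Reordering commuting factors, and using that $R$ equals its transpose, we find
\[
(\RR_{21}\LL_1)^{\top}=\prod_{1\le j\le m}^{\rightarrow}
\widetilde L^{([1,j])}(-u_j;-\bz),\qquad
\LL_3\RR_{32}=\prod_{1\le i\le l}^{\rightarrow}L^{([3,i])}(w_i;\bz),
\]
where $\top$ is the transposition in all factors $\CC^4$. Hence the other two
factors are $\Phi^{\ba}(-\bz)$ and $\Psi^{\bb}(\bz)$.
\end{proof}

Put $\check R(y)=(yP+1)/(y+1)$. A rational function $\Theta(\bz)$ with values in
$(\CC^4)^{\otimes k}\otimes\End V$ is said to satisfy the \emph{exchange
relations} if
\begin{equation}\label{exch}
\Theta(\bz^{s_i})=\check R^{(i,i+1)}(z_i-z_{i+1})\,\Theta(\bz),\qquad1\le i<k,
\end{equation}
where $s_i$ is the transposition $(i,i+1)$.

\begin{Lemma}\label{exchlem}
The entries of $N(y;\bz)$ and the operators $X^{\otimes k}$, $X\in\End\CC^4$, map
solutions of \eqref{exch} to solutions. The functions \eqref{PhiPsi} are
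solutions.
\end{Lemma}

\begin{proof}
The operator $X^{\otimes k}$ commutes with flips. Since $\check R$ is
proportional to $PR$, equation \eqref{YB} in the factors $0$, $i$, $i+1$ gives
\[
N(y;\bz^{s_i})\,\check R^{(i,i+1)}(z_i-z_{i+1})
=\check R^{(i,i+1)}(z_i-z_{i+1})\,N(y;\bz).
\]
Finally, $\Phi$ and $\Psi$ are obtained from the constant solutions
$\ket{\bs2^k}$ and $\ket{\bs3^k}$ by applying entries of $N$ and operators on $V$
that do not depend on $\bz$.
\end{proof}

\section{Main theorem for the $\gl_4$ case}

We deduce the theorem from two propositions, which are proved in
Sections~\ref{secwave} and~\ref{secpair}. The first is the known formula for the
Bethe wave function, cf.\ \cite[Propositions~5.2 and~5.3]{KT1}.

\begin{Proposition}\label{wave}
Let $M=L$ or $M=\widetilde L$. Let $\alpha\ne\beta$, so that
$e=M^\alpha_\beta(y)$ does not depend on $y$, and let $v'\in V$ satisfy
$M^\alpha_\alpha(y)v'=\lambda(y)v'$. Then for all $k,l\ge0$,
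\begin{equation}\label{wavef}
M^\alpha_\beta(w_1;\bz)\cdots M^\alpha_\beta(w_l;\bz)
\bigl(\ket{\bs\alpha^k}\otimes v'\bigr)
=\sum_I\frac{\Symb_{\bw}W_I(\bw;\bz)}{(l-p)!}\,\ket I\otimes e^{l-p}v'.
\end{equation}
Here $I=\{i_1<\dots<i_p\}$ runs over the subsets of $\{1,\dots,k\}$ with $p\le l$,
the basis vector $\ket I$ has $\beta$ at the positions in $I$ and $\alpha$
elsewhere, and
\[
W_I(\bw;\bz)=\prod_{c=1}^p\Biggl(\frac{\lambda(w_c)}{w_c-z_{i_c}}
\prod_{j>i_c}f(w_c,z_j)\Biggr).
\]
\end{Proposition}

The second proposition turns a sum over permutations of indices into a
symmetrization in the variables. It takes the place of
\cite[Proposition~5.6]{KT1}.

\begin{Proposition}\label{pair}
For any two solutions $\Phi$, $\Psi$ of \eqref{exch} and any sequences $\ba$,
$\bb$,
\begin{equation}\label{pairf}
\sum_{\sigma\in S_k}\Phi^{\ba^\sigma}(-\bz)\,\Psi^{\bb^\sigma}(\bz)
=\Symb_{\bz}\bigl(\Phi^{\check\ba}(-\check\bz)\,\Psi^{\bb}(\bz)\bigr).
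\end{equation}
\end{Proposition}

For subsets $I=\{i_1<\dots<i_p\}$ and $J=\{j_1<\dots<j_q\}$ of $\{1,\dots,k\}$
with $p\le l$ and $q\le m$, put $G_{I,J}(\bt)=G'_IG''_J$, where
\begin{align*}
G'_I&=\prod_{c=1}^p\Biggl(\frac{w_c-x+\Lambda^3}{w_c-z_{i_c}}
\prod_{j>i_c}f(w_c,z_j)\Biggr),\\
G''_J&=\prod_{s=1}^q\Biggl(\frac{u_{m-q+s}-x+\Lambda^2}{z_{j_s}-u_{m-q+s}}
\prod_{j<j_s}f(z_j,u_{m-q+s})\Biggr).
\end{align*}

\begin{Theorem}[{\cite[Theorem~5.7]{KT1}}]\label{main}
Let $v$ be a singular vector of weight $(\Lambda^1,\dots,\Lambda^4)$ in an
arbitrary $\gl_4$-module $V$. For all integers $p$, $q$, $r$ with
\[
0\le p\le\min(k,l),\qquad0\le q\le\min(k,m),\qquad
\max(0,p+q-k)\le r\le\min(p,q),
\]
choose subsets $I,J\subset\{1,\dots,k\}$ such that $|I|=p$, $|J|=q$,
$|I\cap J|=r$.
\begin{enumerate}
\item[$(a)$] The weight function in $V(x)$ equals
\begin{align*}
\BB_{\bs\xi}(\bt)v=\frac1D\sum_{p,q,r}{}&
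\bigl(\Symb_{\bu}\Symb_{\bz}\Symb_{\bw}G_{I,J}(\bt)\bigr)\\
&\times\frac{e_{32}^{k-p-q+r}e_{31}^{q-r}e_{42}^{p-r}e_{41}^{r}
e_{21}^{m-q}e_{43}^{l-p}v}
{(k-p-q+r)!\,(q-r)!\,(p-r)!\,r!\,(m-q)!\,(l-p)!}.
\end{align*}
\item[$(b)$] For given $p$, $q$, $r$, all choices of $I$, $J$ give the same
function $\Symb_{\bu}\Symb_{\bz}\Symb_{\bw}G_{I,J}(\bt)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Encode a pair $(\ba,\bb)$ in \eqref{splitf} by the sets $I=\{i\mid b_i=4\}$ and
$J=\{j\mid a_j=1\}$. The $S_k$-orbits of pairs are labeled by $p=|I|$, $q=|J|$,
$r=|I\cap J|$, and the stabilizer of a pair has order
\[
C=(k-p-q+r)!\,(q-r)!\,(p-r)!\,r!.
\]
The factors $e_{b_ia_i}$ commute, so their product is constant on an orbit. By
Lemma~\ref{exchlem} and Proposition~\ref{pair}, the contribution of an orbit to
\eqref{splitf} is
\begin{equation}\label{orbit}
\frac1C\,e_{32}^{k-p-q+r}e_{31}^{q-r}e_{42}^{p-r}e_{41}^{r}\,
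\Symb_{\bz}\bigl(\Phi^{\check\ba}(-\check\bz)\Psi^{\bb}(\bz)v\bigr),
\end{equation}
where $(\ba,\bb)$ is any pair in this orbit.

Proposition~\ref{wave} for $(M,\alpha,\beta)=(L,3,4)$ and the vector $v$ gives
\[
\Psi^{\bb}(\bz)v=\frac{\Symb_{\bw}G'_I}{(l-p)!}\,e_{43}^{l-p}v
\]
if $p\le l$, and zero otherwise. Apply it again for
$(M,\alpha,\beta)=(\widetilde L,2,1)$ and $v'=e_{43}^{l-p}v$. Now $e=e_{21}$ and
$\lambda(y)=-y-x+\Lambda^2$. By \eqref{comm}, we may take $-\check\bu$,
$-\check\bz$ as the variables $\bw$, $\bz$ of the proposition. The $c$-th entry
$1$ of $\check\ba$ is at position $k+1-j_s$, where $s=q+1-c$, and the $c$-th entry
of $-\check\bu$ is $-u_{m-q+s}$. Since $f(-y,-y')=f(y',y)$, the $c$-th factor of
$W$ becomes the $s$-th factor of $G''_J$, and $Q(-\check\bu)=Q(\bu)$. Therefore,
\begin{equation}\label{coef}
\Symb_{\bz}\bigl(\Phi^{\check\ba}(-\check\bz)\Psi^{\bb}(\bz)v\bigr)
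=\frac{\Symb_{\bu}\Symb_{\bz}\Symb_{\bw}G_{I,J}(\bt)}{(m-q)!\,(l-p)!}\,
e_{21}^{m-q}e_{43}^{l-p}v
\end{equation}
if $p\le l$ and $q\le m$, and the left side vanishes otherwise. Substituting this
into \eqref{orbit} and summing over the orbits proves~(a).

By \eqref{pairf}, the left side of \eqref{coef} depends only on the orbit of
$(\ba,\bb)$. Take for $V$ the Verma module generated by $v$. Then
$e_{21}^{m-q}e_{43}^{l-p}v\ne0$, and (b) follows.
\end{proof}

\section{Proof of Proposition~\ref{wave}}\label{secwave}

We use induction on $k$, for all $l$ at once. The case $l=0$ is trivial, and the
case $k=0$ is \eqref{fact}. Let $k,l\ge1$. Put
\[
\bz'=(z_2,\dots,z_k),\qquad A(y)=M^\alpha_\alpha(y;\bz'),\qquad
B(y)=M^\alpha_\beta(y;\bz'),\qquad\Omega=\ket{\bs\alpha^{k-1}}\otimes v'.
\]
Since flips fix $\ket{\alpha,\dots,\alpha}$, we have
$A(y)\Omega=\lambda(y)\prod_{j>1}f(y,z_j)\,\Omega$. The equality
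$M(y;\bz)=M(y;\bz')R^{(01)}(y-z_1)$ shows that for any
$\omega\in(\CC^4)^{\otimes(k-1)}\otimes V$,
\begin{align*}
M^\alpha_\beta(y;\bz)\bigl(\ket\alpha\otimes\omega\bigr)
&=\ket\alpha\otimes B(y)\omega+\frac1{y-z_1}\,\ket\beta\otimes A(y)\omega,\\
M^\alpha_\beta(y;\bz)\bigl(\ket\beta\otimes\omega\bigr)
&=f(y,z_1)\,\ket\beta\otimes B(y)\omega.
\end{align*}
Hence the left side of \eqref{wavef} equals
$\ket\alpha\otimes B(w_1)\cdots B(w_l)\Omega+\ket\beta\otimes F$, where
\[
F=\sum_{i=1}^l\frac{\prod_{j<i}f(w_j,z_1)}{w_i-z_1}\,
B(w_1)\cdots B(w_{i-1})A(w_i)B(w_{i+1})\cdots B(w_l)\Omega.
\]
By the induction hypothesis, the summand with $\ket\alpha$ gives the terms of
\eqref{wavef} with $1\notin I$.

The vector $F$ is symmetric in $\bw$ by \eqref{comm}. As a function of $z_1$, it
vanishes at infinity and has only simple poles, located at $w_1,\dots,w_l$. The
pole at $w_l$ occurs only in the term $i=l$, where $A(w_l)$ acts directly on its
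eigenvector $\Omega$. So \eqref{PF} yields
\[
F=\sum_{i=1}^l\Bigl(\prod_{j\ne i}f(w_j,w_i)\Bigr)
\frac{\lambda(w_i)\prod_{j>1}f(w_i,z_j)}{w_i-z_1}\,
\Bigl(\prod_{j\ne i}B(w_j)\Bigr)\Omega.
\]
The fraction here is the factor $c=1$ of $W_I(w_i,\bw_{\hat\imath};\bz)$ for any
$I$ containing $1$. Expand $\prod_{j\ne i}B(w_j)\,\Omega$ by the induction
hypothesis, which supplies the remaining factors, and apply \eqref{first}. This
gives the terms of \eqref{wavef} with $1\in I$.\qed

\section{Proof of Proposition~\ref{pair}}\label{secpair}

For solutions $\Phi$, $\Theta$ of \eqref{exch}, put
\[
\langle\Phi,\Theta\rangle=\sum_{\bc}\Phi^{\bc}(-\bz)\,\Theta^{\bc}(\bz).
\]
This function is symmetric in $\bz$, because
$\check R(-y)^{\top}\check R(y)=1$. Let $X$ be a $4\times4$ matrix with
independent scalar entries, and write
$\partial_i=\partial/\partial X^{a_i}_{b_i}$. Since
\[
\langle\Phi,X^{\otimes k}\Psi\rangle=\sum_{\bc,\bd}
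\Phi^{\bc}(-\bz)\Psi^{\bd}(\bz)\,X^{c_1}_{d_1}\cdots X^{c_k}_{d_k},
\]
formula \eqref{pairf} says that
\begin{equation}\label{goal}
\partial_1\cdots\partial_k\langle\Phi,X^{\otimes k}\Psi\rangle=\Symb_{\bz}g(\bz),
\qquad\text{where}\quad g(\bz)=\Phi^{\check\ba}(-\check\bz)\Psi^{\bb}(\bz).
\end{equation}
We prove \eqref{goal} by induction on $k$, the case $k=0$ being trivial.

We may assume that $X$ is invertible. Set $K=X^{-1}E_{a_kb_k}$ and
\[
F(y;\bz)=\bigl\langle\Phi,\,X^{\otimes k}\tr_0\bigl(K^{(0)}N(y;\bz)\bigr)\Psi
\bigr\rangle,
\]
where $\tr_0$ is the trace over the factor $0$. By Lemma~\ref{exchlem}, the second
argument solves \eqref{exch}, so $F$ is symmetric in $\bz$. In $y$, it has only
simple poles, located at $z_1,\dots,z_k$. At infinity,
\[
\tr_0\bigl(K^{(0)}N(y;\bz)\bigr)=\tr K+y^{-1}\sum_{i=1}^kK^{(i)}+O(y^{-2}),
\]
and $X^{\otimes k}\sum_iK^{(i)}=\partial_kX^{\otimes k}$ by the Leibniz rule.
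Comparing the coefficients of $y^{-1}$ in \eqref{PF}, we get
\begin{equation}\label{sumrule}
\partial_k\langle\Phi,X^{\otimes k}\Psi\rangle
=\sum_{i=1}^k\rho(z_i;\bz_{\hat\imath}),
\end{equation}
where $\rho(z_1;\bz')$ is the residue of $F$ at $y=z_1$ and
$\bz'=(z_2,\dots,z_k)$.

Taking this residue replaces $R^{(01)}(y-z_1)$ by $P^{(01)}$, and the trace becomes
\[
K^{(1)}R^{(1k)}(z_1-z_k)\cdots R^{(12)}(z_1-z_2).
\]
Write \eqref{exch} as
$R^{(i,i+1)}(z_i-z_{i+1})\Psi(\bz)=f(z_i,z_{i+1})P^{(i,i+1)}\Psi(\bz^{s_i})$, and
use it $k-1$ times to move $z_1$ to the last place:
\[
R^{(1k)}(z_1-z_k)\cdots R^{(12)}(z_1-z_2)\Psi(\bz)
=\Bigl(\prod_{j>1}f(z_1,z_j)\Bigr)P^{(12)}P^{(23)}\cdots P^{(k-1,k)}\Psi(\bz',z_1).
\]
The product of flips brings the last tensor factor to the front. As
$X^{\otimes k}K^{(1)}=E_{a_kb_k}\otimes X^{\otimes(k-1)}$, we obtain
\[
\rho(z_1;\bz')=\Bigl(\prod_{j>1}f(z_1,z_j)\Bigr)
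\langle\Phi_*,X^{\otimes(k-1)}\Psi_*\rangle,
\]
where
\[
\Phi_*^{\bc}(\bz')=\Phi^{a_k,\bc}(-z_1,\bz'),\qquad
\Psi_*^{\bc}(\bz')=\Psi^{\bc,b_k}(\bz',z_1).
\]
For fixed $z_1$, the functions $\Phi_*$, $\Psi_*$ satisfy the exchange relations
in $\bz'$. The induction hypothesis gives
\[
\partial_1\cdots\partial_{k-1}\,\rho(z_1;\bz')
=\Bigl(\prod_{j>1}f(z_1,z_j)\Bigr)\Symb_{\bz'}g(\bz',z_1).
\]
Now apply $\partial_1\cdots\partial_{k-1}$ to \eqref{sumrule}. By \eqref{last},
the right side becomes $\Symb_{\bz}g(\bz)$, which proves \eqref{goal}.\qed

\begin{Remark}
This proof uses neither the explicit form of $\Phi$, $\Psi$ nor the size of the
matrices. Proposition~\ref{pair} therefore holds with $\CC^4$ replaced by $\CC^n$
for any $n$.
\end{Remark}

\end{document}
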